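\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, mathtools, enumerate}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Pr}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\def \P {\mathbb{P}}
\def \R {\mathbb{R}}
\def \EE {\mathcal{E}}
\def \GG {\mathcal{G}}
\def \HH {\mathcal{H}}
\def \KK {\mathcal{K}}
\def \e {\varepsilon}
\def \d {\delta}
\def \l {\lambda}
\def \s {\sigma}
\def \tran {\mathsf{T}}
\def \HS {\mathsf{HS}}
\def \op {\mathsf{op}}
\def \Lip {\mathsf{Lip}}
\def \one {\mathbf{1}}

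\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Radial and angular concentration of random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X = x_1 \otimes \cdots \otimes x_d$, where the $x_k$ are independent random
vectors in $\R^n$ with independent coordinates. Vershynin proved convex and Euclidean
concentration inequalities for $1$-Lipschitz functions of $X$ with variance proxy
$dn^{d-1}$. We reduce this proxy to $n^{d-1} + (d/n)\rho^2$, where $\rho \le n^{d/2}$
measures the response of the function to dilations. Both terms are necessary.
The direction $X/\norm{X}_2$ obeys a Hanson--Wright inequality with no dependence on $d$.
We also settle Vershynin's conjecture on the conditioning of $(1-o(1))n^d$ independent
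copies of $X$. For general subgaussian coordinates they are well conditioned up to degrees
of order $n/\log n$, and this order cannot be improved. For random signs and for
coordinates with bounded densities they are well conditioned in every degree.
\end{abstract}

\maketitle

\section{Introduction}

A function of many independent random variables tends to stay close to a constant;
the books \cite{BLM, V book} describe many forms of this principle.
Two dimension-free forms concern a random vector $x \in \R^n$ with independent coordinates.
When the coordinates are bounded, Talagrand's inequality \cite{Talagrand} says that every
convex $1$-Lipschitz function of $x$ has subgaussian fluctuations of order one.
When they are subgaussian, centered and of unit variance, the Hanson--Wright inequality
\cite{RV} gives the same conclusion for the {\em Euclidean functions} $\norm{Ax}_H$,
where $A$ is a linear contraction into a Hilbert space $H$.

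Vershynin \cite{V} extended both results to {\em simple random tensors}
$$
X \coloneqq x_1 \otimes \cdots \otimes x_d \in \R^N, \qquad N \coloneqq n^d.
$$
In this paper the $nd$ coordinates $x_{ki}$ of the vectors $x_k \in \R^n$ are always
independent, with mean zero, variance one and subgaussian norms at most $K$.
We call $X$ {\em bounded} if in addition $\abs{x_{ki}} \le K$ a.s.
The positive constants $C, c, n_0, \ldots$ depend only on $K$.

\begin{theorem}[Vershynin \cite{V}] \label{thm: V}
  If $X$ is bounded, $f : \R^N \to \R$ is convex and Lipschitz, and
  $0 \le t \le 2n^{d/2} \norm{f}_\Lip$, then
  \begin{equation} \label{eq: V}
  \Pr{\abs{f(X) - \E f(X)} > t}
  \le 2\exp \Big( -\frac{ct^2}{dn^{d-1} \norm{f}_\Lip^2} \Big).
  \end{equation}
  For $f(X) = \norm{AX}_H$, the same bound holds without the boundedness assumption
  and with $\norm{A}_\HS$ in place of $\E f(X)$.
\end{theorem}

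The quantity $dn^{d-1}$ in \eqref{eq: V} is attained by $f(X) = \norm{X}_2$.
This function is special, since it is as sensitive to dilations of $X$ as a $1$-Lipschitz
function can be. Is the factor $d$ needed for other functions, such as the distance
to a subspace of codimension much smaller than $N$?

\subsection{New results}

We will see that the factor $d$ multiplies only the radial variation of $f$.
To measure this variation, define $\rho(f) \ge 0$ by
$$
\rho(f)^2 \coloneqq \E \max \big( \abs{f(X)-f(0)}, \, \abs{f(2X)-f(X)} \big)^2.
$$
We always have $\rho(f) \le n^{d/2} \norm{f}_\Lip$. If $f$ is a seminorm, then
$\rho(f)^2 = \E f(X)^2$.

\begin{theorem}[Convex concentration] \label{thm: convex}
  Let $X$ be a bounded simple random tensor and let $f : \R^N \to \R$ be convex and
  Lipschitz. Then, for all $t \ge 0$,
  $$
  \Pr{\abs{f(X) - \E f(X)} > t}
  \le 2\exp \Big( -c \min \Big( \frac{t^2}{V}, \frac{n}{d} \Big) \Big),
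  \qquad V \coloneqq n^{d-1} \norm{f}_\Lip^2 + \frac{d}{n} \rho(f)^2.
  $$
\end{theorem}

\begin{theorem}[Euclidean concentration] \label{thm: Euclidean}
  Let $X$ be a simple random tensor and let $A : \R^N \to H$ be a linear operator into a
  Hilbert space. Then, for all $t \ge 0$,
  $$
  \Pr{\abs{\norm{AX}_H - \norm{A}_\HS} > t}
  \le 2\exp \Big( -c \min \Big( \frac{t^2}{V}, \frac{n}{d} \Big) \Big),
  \qquad V \coloneqq n^{d-1} \norm{A}_\op^2 + \frac{d}{n} \norm{A}_\HS^2.
  $$
\end{theorem}

The term $n/d$ can be omitted when $t \le 2\rho(f)$, respectively $t \le 2\norm{A}_\HS$.
Since $V \le (d+1) n^{d-1} \norm{f}_\Lip^2$, these theorems contain
Theorem~\ref{thm: V}. They improve it whenever $\rho(f)^2 \ll N \norm{f}_\Lip^2$.
Once $\rho(f)^2 \le N \norm{f}_\Lip^2/d$, for instance for every operator of rank
at most $N/d$, the factor $d$ disappears from the variance proxy.

For Euclidean functions, the remaining dependence on $d$ comes from the length of $X$.
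Write
$$
X = \norm{X}_2 \, U, \qquad
U \coloneqq \theta_1 \otimes \cdots \otimes \theta_d, \qquad
\theta_k \coloneqq x_k/\norm{x_k}_2,
$$
where $\theta_k \coloneqq e_1$ if $x_k = 0$. The next result places no restriction on
the degree or on the size of the deviation.

\begin{theorem}[A degree-free Hanson--Wright inequality] \label{thm: HW}
  For all $n$ and $d$, every symmetric $N \times N$ matrix $M$ and all $t \ge 0$,
  \begin{equation} \label{eq: HW tensor}
  \Pr{\abs{\ip{U}{MU} - \E \ip{U}{MU}} > t}
  \le 2\exp \Big( -cn \min \Big( \frac{t^2}{\E \norm{MU}_2^2}, \frac{t}{\norm{M}_\op} \Big) \Big).
  \end{equation}
  For every linear operator $A : \R^N \to H$ and all $t \ge 0$,
  \begin{equation} \label{eq: Euclidean U}
  \Pr{\abs{\norm{AU}_H - (\E \norm{AU}_H^2)^{1/2}} > t}
  \le 2\exp \Big( -\frac{cnt^2}{\norm{A}_\op^2} \Big).
  \end{equation}
\end{theorem}

If the coordinates are random signs, then $U = X/\sqrt{N}$. In this case
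\eqref{eq: Euclidean U} becomes
$$
\Pr{\abs{\norm{AX}_H - \norm{A}_\HS} > t}
\le 2\exp \Big( -\frac{ct^2}{n^{d-1} \norm{A}_\op^2} \Big),
$$
which gains a factor $d$ over Theorem~\ref{thm: V} for {\em every} operator $A$
and holds for all $t \ge 0$.

\begin{remark}[Both terms in $V$ are needed]
  Let the $x_k$ be standard normal and let $d \le n$. Recall that
  $\Var(\xi\zeta) \ge \Var(\xi) \E \zeta^2$ for independent $\xi$ and $\zeta$, and that
  the norm of a standard normal vector has variance at least $c$ in every dimension.
  Since $\norm{X}_2$ is independent of $U$, every operator $A$ satisfies
  $$
  \Var \norm{AX}_H \ge \big( 1 - (1-c/n)^d \big) \norm{A}_\HS^2
  \ge \frac{cd}{2n} \norm{A}_\HS^2.
  $$
  Now let $A = P \otimes I$, where $P$ is an orthogonal projection of any rank $r \ge 1$
  in $\R^n$. Then $\norm{AX}_2 = \norm{Px_1}_2 \prod_{k \ge 2} \norm{x_k}_2$ also has
  variance at least $cn^{d-1}$. So for each of the values $\norm{A}_\HS^2/N = r/n$,
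  the variance is at least a constant multiple of $V$.
\end{remark}

\subsection{Related results}

The moment estimates of Lata{\l}a \cite{Latala} and of Adamczak and Wolff \cite{AW}
apply to polynomials in the coordinates of $X$. Bamberger, Krahmer and Ward \cite{BKW}
proved a Hanson--Wright inequality for $X$ that is sharp, in the Gaussian case, for each
fixed $d$. Sparse analogues are studied in \cite{DW, DHWZ}. These bounds involve finer
norms of the coefficients than ours, but their constants depend on $d$, so they do not
address the question above.

Sambale \cite{Sambale} extended the convex part of Theorem~\ref{thm: V} to unbounded
coordinates, keeping the proxy $dn^{d-1}$ up to logarithms. Hu \cite{Hu} recently obtained
minimax sharp convex concentration for the symmetric tensor $x^{\otimes d}$. That proof
also separates radial from tangential motion, and its bounds depend on $f$ only through
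$\norm{f}_\Lip$. Concentration of quadratic forms around a radial term, in a square-free
symmetric model, appears in the work of Xie \cite{Xie}.

If the $\theta_k$ are uniform on the sphere, \eqref{eq: Euclidean U} follows from the
classical logarithmic Sobolev inequality on a product of spheres. The point of
Theorem~\ref{thm: HW} is that it holds for all subgaussian coordinates, including
discrete ones, for which no such inequality is available.

\subsection{Application: conditioning in every degree}

Let $X_1,\ldots,X_m$ be independent copies of $X$, and let
$$
\s_{\min}(X_1,\ldots,X_m) \coloneqq \min_{\norm{a}_2=1} \Big\| \sum_{i=1}^m a_i X_i \Big\|_2.
$$
For $m = (1-\e)N$, it is shown in \cite{V} that $\s_{\min} \ge \sqrt{\e}/2$ with high
probability if $d^2 \log n \le c\e n$. That paper asks whether the bound can be raised
to the order $\e n^{d/2}$, and conjectures that the tensors remain well conditioned
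for all $d = O(n)$. Once again it helps to treat lengths and directions separately.

\begin{theorem}[The smallest singular value] \label{thm: smin}
  Let $n \ge n_0$, $d \ge 1$ and $m \le N$. With probability at least
  $1 - \exp(-cdn^{1/8})$,
  $$
  \s_{\min}(X_1,\ldots,X_m)
  \ge e^{-Cd/n} \Big( 1 - \sqrt{\frac{m}{N}} - 3N^{-1/40} \Big) \min_{i \le m} \norm{X_i}_2.
  $$
  The factor $e^{-Cd/n}$ can be omitted for random signs and for standard normal coordinates.
\end{theorem}

Trivially $\s_{\min} \le \min_i \norm{X_i}_2$, and for $d=1$ the factor $1-\sqrt{m/N}$
is asymptotically exact by the Bai--Yin law \cite{BY}.

\begin{corollary}[The range of degrees] \label{cor: degrees}
  Let $n \ge n_0$, $12N^{-1/40} \le \e < 1$ and $m \le (1-\e)N$. In each of the following
  cases, the stated bound holds with probability at least $1-C/N$.
  \begin{enumerate}[(i)]
    \item If $d \le cn/\log n$, then
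      $\s_{\min} \ge \frac{\e}{4} n^{d/2} \exp \big( -Cd\sqrt{\log(n)/n} \big)$.
    \item If the coordinates are random signs and $d$ is arbitrary, then
      $\s_{\min} \ge \frac{\e}{4} n^{d/2}$.
    \item If the coordinates have densities bounded by $K$ and $d$ is arbitrary, then
      $\s_{\min} \ge \frac{\e}{4} (cn)^{d/2}$.
  \end{enumerate}
\end{corollary}

Part (i) gives the order $\e n^{d/2}$ for all degrees $d = O(\sqrt{n/\log n})$ covered
in \cite{V}. Parts (ii) and (iii) prove the conjecture, with no restriction on $d$, for
the distributions in question.

\begin{remark}[The order $n/\log n$ is optimal]
  For general subgaussian coordinates the conjecture fails, for a simple reason.
  Let each coordinate be $0$ with probability $1/2$ and $\pm\sqrt{2}$ with probability
  $1/4$ each. Then $\Pr{X=0} \ge 2^{-n}$. If $d \ge n/\log n$, then $N \ge e^n$, and
  $\lceil N/2 \rceil$ copies of $X$ include the zero tensor with probability tending to one.
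\end{remark}

For small $d$, the failure probability above is larger than the one in \cite{V}, which
accompanies the much weaker bound on $\s_{\min}$. Among other spectral results for product
vectors, we mention the work of Ambainis, Harrow and Hastings \cite{AHH} on the largest
eigenvalue, and the limiting spectral distributions for growing $d$ in \cite{CYY, Yuan}.
Luh \cite{Luh} proved linear independence of symmetric Boolean tensors of fixed degree
up to the exact dimension of their span.

\subsection{Our approach}

The proof in \cite{V} reveals the factors $x_k$ one at a time and bounds each of the
$d$ martingale increments by its worst case. But rotations of different factors move $X$
in mutually orthogonal directions, so a single gradient cannot be large along all of them.
The only direction that the factors share is that of $X$ itself. We use the entropy
method to exploit this, because it sums all $d$ contributions at the same point.

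For Theorem~\ref{thm: HW}, we show that the usual Hanson--Wright inequality implies
a logarithmic Sobolev inequality for $\theta_k$, with the tangential gradient, on the class
of quadratic forms. This inequality then tensorizes with no loss.

For Theorem~\ref{thm: convex}, the difficulty is the lower tail, since $f(X)$ is only
separately convex in the factors. We prove a convex distance inequality in which a small
dilation of the set is allowed. The derivation of such an inequality from a self-bounding
property of a squared distance follows Boucheron, Lugosi and Massart \cite[Chapter~7]{BLM}.

Theorem~\ref{thm: smin} needs a different tool, because for large $d$ a failure probability
$e^{-cn}$ does not survive a union bound over $N$ tensors. We use the barrier method of
Batson, Spielman and Srivastava \cite{BSS}, which was adapted to random matrices by
Srivastava and Vershynin \cite{SV} and by Chafa\"i and Tikhomirov \cite{CT}; the extra shifts
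that keep our barrier away from the spectrum are in the spirit of \cite{CT}.
The new step is to regard each future column as a fixed test vector and to use the
randomness of the earlier columns. As a result, only one-dimensional marginals
have to be controlled.

\subsection{Open problems}

We do not know the sharp form of Theorem~\ref{thm: convex} for unbounded subgaussian
coordinates; a logarithmic correction is necessary already for $d=1$ \cite{HT}.
We have not optimized the exponents $1/8$ and $1/40$ in Theorem~\ref{thm: smin}, and
our method says nothing about $m=N$. What is the order of $\s_{\min}$ in that case?

\subsection{The rest of the paper}

Section~\ref{s: prelims} contains estimates for lengths and directions and recalls the
entropy method. The orthogonality mentioned above is recorded in
Section~\ref{s: orthogonality}. Section~\ref{s: convex} treats convex functions, and
Section~\ref{s: Euclidean} treats quadratic forms and Euclidean functions.
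Distances to subspaces and the smallest singular value are the subject of
Section~\ref{s: applications}.

\section{Preliminaries} \label{s: prelims}

We use the standard properties of the subgaussian norm $\norm{\cdot}_{\psi_2}$ from
\cite[Chapter~2]{V book}. Unnumbered constants may change from line to line.
A probability bound $Ce^{-p}$ implies the bound $2e^{-cp}$, and we make this replacement
without comment. Put
$$
y_k \coloneqq x_k/\sqrt{n}, \qquad Y \coloneqq y_1 \otimes \cdots \otimes y_d = X/\sqrt{N}.
$$
The letters $x, y, \theta$ stand for $x_k, y_k, \theta_k$ with an arbitrary $k$.

\subsection{Concentration of the norm}

The Hanson--Wright inequality \cite{RV} states that, for every $n \times n$ matrix $Q$
and $t \ge 0$,
\begin{equation} \label{eq: HW}
\Pr{\abs{\ip{x}{Qx} - \tr Q} > t}
\le 2\exp \Big( -c \min \Big( \frac{t^2}{\norm{Q}_\HS^2}, \frac{t}{\norm{Q}_\op} \Big) \Big).
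\end{equation}
It implies that $\norm{y}_2 - 1$ has subgaussian norm at most $C/\sqrt{n}$. In particular,
\begin{equation} \label{eq: EE}
\Pr{\norm{y}_2 < \tfrac12} \le 2e^{-c_0 n}
\quad \text{and} \quad
\P(\EE^c) \le 2de^{-c_0 n},
\quad \text{where } \EE \coloneqq \big\{ \min_k \norm{y_k}_2 \ge \tfrac12 \big\}.
\end{equation}

\begin{lemma}[The length of a random tensor] \label{lem: length}
  If $d \le n$, then for all $s \ge 0$,
  $$
  \Pr{\abs{\log \norm{Y}_2} > Cd/n + s} \le 2\exp(-cns^2/d) + Ce^{-cn}.
  $$
\end{lemma}

\begin{proof}
The function $\ell(r) \coloneqq \log \max(r,1/2)$ satisfies $\abs{\ell(r)} \le 2\abs{r-1}$ and
$\abs{\ell(r) - (r^2-1)/2} \le C(r-1)^2$ for $r \ge 0$. As $\E \norm{y_k}_2^2 = 1$,
the variable $\ell(\norm{y_k}_2)$ has subgaussian norm at most $C/\sqrt{n}$ and mean at
most $C/n$ in absolute value. On $\EE$, the sum of these $d$ independent variables equals
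$\log \norm{Y}_2$. Apply Hoeffding's inequality for subgaussian sums and \eqref{eq: EE}.
\end{proof}

\subsection{The direction of a random vector}

\begin{lemma}[Linear and quadratic forms in $\theta$] \label{lem: theta}
  Let $v \in \R^n$ be a unit vector, $Q$ a symmetric $n \times n$ matrix, and
  $q \coloneqq \ip{\theta}{Q\theta}$.
  \begin{enumerate}[(i)]
    \item $\norm{\ip{\theta}{v}}_{\psi_2} \le C/\sqrt{n}$.
    \item $e^{-C/n} \le n \E \ip{\theta}{v}^2 \le e^{C/n}$.
    \item If $\tr Q = 0$, then $\norm{q}_{\psi_2} \le C\norm{Q}_\op/\sqrt{n}$ and
      $\norm{q}_{L^p} \le C(\sqrt{p} \, \norm{Q}_\HS + p \norm{Q}_\op)/n$ for $p \ge 1$.
    \item If $\norm{Q}_\op \le c_1 n$, then $\log \E e^{q - \E q} \le C_1 \norm{Q}_\HS^2/n^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
(i) Only $t \le 1$ matters, and for such $t$ we have by \eqref{eq: EE}
$$
\Pr{\abs{\ip{\theta}{v}} > t} \le \Pr{\abs{\ip{y}{v}} > t/2} + 2e^{-c_0 n} \le 4e^{-cnt^2}.
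$$

(ii) Let $\zeta \coloneqq \norm{y}_2^2 - 1$. Since $1/(1+\zeta) = 1-\zeta+\zeta^2/(1+\zeta)$,
$$
\abs{n\ip{\theta}{v}^2 - \ip{x}{v}^2 (1-\zeta)}
\le 4\ip{x}{v}^2 \zeta^2 + n \one_{\{\norm{y}_2 < 1/2\}}.
$$
The right side has mean at most $C/n$, by the Cauchy--Schwarz inequality,
$\norm{\zeta}_{L^4} \le C/\sqrt{n}$ and \eqref{eq: EE}. Also $\E \ip{x}{v}^2 = 1$, and
independence gives
$\E \ip{x}{v}^2 \zeta = n^{-1} \sum_i v_i^2 (\E \ip{x}{e_i}^4 - 1) \in [0, C/n]$.
Thus $\abs{n \E \ip{\theta}{v}^2 - 1} \le C/n$. This proves the upper bound for all $n$
and the lower bound for large $n$. For the other values of $n$, use
$$
1 = \big( \E \ip{\theta}{v} \norm{x}_2 \ip{x}{v} \big)^2
\le \E \ip{\theta}{v}^2 \cdot \E \norm{x}_2^2 \ip{x}{v}^2 \le Cn \E \ip{\theta}{v}^2.
$$

(iii) We have $\abs{q} \le \norm{Q}_\op$. For $t \le \norm{Q}_\op$,
\eqref{eq: HW} and \eqref{eq: EE} give
$$
\Pr{\abs{q} > t} \le \Pr{\abs{\ip{x}{Qx}} > nt/4} + 2e^{-c_0 n}
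\le 4\exp \Big( -c \min \Big( \frac{n^2t^2}{\norm{Q}_\HS^2}, \frac{nt}{\norm{Q}_\op} \Big) \Big).
$$
Integrating gives the moment bound. The minimum is at least $nt^2/\norm{Q}_\op^2$,
which gives the subgaussian bound.

(iv) Subtracting $(\tr Q/n) I$ from $Q$ preserves $q - \E q$, does not increase
$\norm{Q}_\HS$, and at most doubles $\norm{Q}_\op$. So (iii) yields
$\norm{q-\E q}_{L^p} \le a\sqrt{p} + bp$ with $a = C\norm{Q}_\HS/n$ and
$b = C\norm{Q}_\op/n \le a$. If $c_1$ is so small that $b \le 1/(4e)$, then
$$
\E e^{q-\E q} \le 1 + \sum_{p \ge 2} \frac{(2a\sqrt{p})^p + (2bp)^p}{p!}
\le e^{Ca^2} + Cb^2 \le e^{2Ca^2}. \qedhere
$$
\end{proof}

\subsection{Entropy}

For a bounded random variable $G$, let $\Ent(e^G) \coloneqq \E Ge^G - \E e^G \log \E e^G$.
We need three standard facts \cite[Chapters~4 and 6]{BLM}. The first is {\em tensorization}:
if $G$ is a function of independent variables, then $\Ent(e^G) \le \sum_k \E \Ent_k(e^G)$,
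where $\Ent_k$ is computed in the $k$-th variable with the others fixed.
Second, if $\E_\nu Z \coloneqq \E Ze^G/\E e^G$ denotes the tilted expectation, then every
bounded $Z$ satisfies
\begin{equation} \label{eq: duality}
\E_\nu Z \le \HH + \log \E e^Z, \qquad \text{where } \HH \coloneqq \Ent(e^G)/\E e^G.
\end{equation}
Third, the function $\psi(\l) \coloneqq \log \E e^{\l G}$ satisfies Herbst's identity
\begin{equation} \label{eq: Herbst}
\Big( \frac{\psi(\l)}{\l} \Big)' = \frac{\Ent(e^{\l G})}{\l^2 \E e^{\l G}},
\qquad \lim_{\l \to 0} \frac{\psi(\l)}{\l} = \E G.
\end{equation}
The following consequence is well known.

\begin{lemma}[Self-bounding variables] \label{lem: self-bounding}
  Let $G \ge 0$ be bounded, and let $a, \gamma > 0$ with $a\gamma \le 1/2$. If
  $\Ent(e^{\l G}) \le a\l^2 \E Ge^{\l G}$ for all $\abs{\l} \le \gamma$, then
  $$
  \log \E e^{\gamma G} \le 2\gamma \E G
  \quad \text{and} \quad
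  \log \E e^{-\gamma G} \le -\tfrac23 \gamma \E G.
  $$
\end{lemma}

\begin{proof}
By \eqref{eq: Herbst}, $(\psi/\l)' \le a\psi'$. Integrating over $[0,\gamma]$ and over
$[-\gamma,0]$, we get $(1-a\gamma)\psi(\gamma) \le \gamma \E G$ and
$(1+a\gamma)\psi(-\gamma) \le -\gamma \E G$.
\end{proof}

\section{An orthogonality inequality} \label{s: orthogonality}

Consider the linear isometries $J_k : \R^n \to \R^N$ given by
$$
J_k v \coloneqq \theta_1 \otimes \cdots \otimes \theta_{k-1} \otimes v
  \otimes \theta_{k+1} \otimes \cdots \otimes \theta_d.
$$
The tensor $Y$ is an affine function of each coordinate $x_{ki}$, with derivative
\begin{equation} \label{eq: D}
D_{ki} \coloneqq \frac{\partial Y}{\partial x_{ki}}
= \frac{1}{\sqrt{n}} \Big( \prod_{j \ne k} \norm{y_j}_2 \Big) J_k e_i.
\end{equation}
Neither $J_k$ nor $D_{ki}$ depends on $x_k$.

\begin{lemma}[Only the radial direction is repeated] \label{lem: orthogonality}
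  Every $w \in \R^N$ satisfies
  \begin{equation} \label{eq: angular}
  \sum_{k=1}^d \big( \norm{J_k^\tran w}_2^2 - \ip{w}{U}^2 \big) \le \norm{w}_2^2.
  \end{equation}
  On the event $\EE$, every $w \in \R^N$ also satisfies
  \begin{equation} \label{eq: gradient}
  \sum_{k,i} \ip{w}{D_{ki}}^2 \le \frac{4}{n} \big( \norm{Y}_2^2 \norm{w}_2^2 + d \ip{w}{Y}^2 \big).
  \end{equation}
\end{lemma}

\begin{proof}
Since $J_k \theta_k = U$, the $k$-th term in \eqref{eq: angular} is the squared norm of
the projection of $w$ onto $J_k(\theta_k^\perp)$. These subspaces are mutually orthogonal,
because $\ip{J_k v}{J_l v'} = \ip{v}{\theta_k} \ip{v'}{\theta_l}$ for $k \ne l$.
This proves \eqref{eq: angular}. On $\EE$, the product in \eqref{eq: D} is at most
$2\norm{Y}_2$. Thus the left side of \eqref{eq: gradient} is at most
$(4/n) \norm{Y}_2^2 \sum_k \norm{J_k^\tran w}_2^2$, and we apply \eqref{eq: angular}.
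\end{proof}

\section{Proof of Theorem~\ref{thm: convex}} \label{s: convex}

In this section $X$ is bounded. We deduce the theorem from the following geometric
statement, which is proved afterwards. Only the dilation in it depends on $d$.

\begin{proposition}[Convex distance up to a dilation] \label{prop: distance}
  There is a constant $C_2 \ge 1$ with the following property. Let $p \ge 1$, put
  $\e \coloneqq \sqrt{C_2 p/n}$ and $\d \coloneqq \e\sqrt{d}$, and assume that $\d \le 1/2$.
  Let $\KK$ be a closed convex subset of $\{W \in \R^N : \norm{W}_2 \le 2\}$ with
  $\Pr{Y \in \KK} \ge e^{-p}$. Then, with probability at least $1-e^{-p}$,
  \begin{equation} \label{eq: near}
  \norm{Y - sW}_2 \le \e \quad \text{for some } W \in \KK \text{ and } s \in [1-\d,1+\d].
  \end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: convex}]
{\em Step 1. Normalization.}
Replacing $f$ by $Z \mapsto f(\sqrt{N}Z)/(\sqrt{N}\norm{f}_\Lip)$, we reduce the theorem to
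the corresponding bound for $f(Y)$, where $\norm{f}_\Lip = 1$ and
$$
V = \frac{1+d\rho^2}{n}, \qquad \rho^2 = \E r(Y)^2, \qquad
r(Z) \coloneqq \max \big( \abs{f(Z)-f(0)}, \abs{f(2Z)-f(Z)} \big).
$$
The difference quotients of the convex function $s \mapsto f(sZ)$ at $s=1$ are monotone, so
\begin{equation} \label{eq: radial}
\abs{f(sZ) - f(Z)} \le \abs{s-1} r(Z) \quad \text{for } 0 \le s \le 2.
\end{equation}
It suffices to show that, for a small constant $c_2$,
\begin{equation} \label{eq: goal}
\Pr{\abs{f(Y) - \E f(Y)} > C\sqrt{pV}} \le Ce^{-p} \quad \text{for } 2 \le p \le c_2 n/d.
\end{equation}
Indeed, this bound is trivial for $p<2$, and we can then take $p = c\min(t^2/V, n/d)$.
Fix $p$ as in \eqref{eq: goal}, and let $\e$ and $\d$ be as in
Proposition~\ref{prop: distance}. If $c_2$ is small enough, then $d \le n$, $\d \le 1/2$,
and Lemma~\ref{lem: length} gives $\Pr{\norm{Y}_2 > 2} \le Ce^{-p}$.

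Let $\mu$ be a median of $f(Y)$. By Chebyshev's inequality, the event
$\GG \coloneqq \{\norm{Y}_2 \le 2, \; r(Y) \le 4\rho\}$ fails with probability at most $5/16$.
Hence each of $\GG \cap \{f(Y) \le \mu\}$ and $\GG \cap \{f(Y) \ge \mu\}$ has probability
at least $3/16 > e^{-p}$.

\medskip

{\em Step 2. The upper tail.}
Let $\KK$ be the set of all $W$ such that $\norm{W}_2 \le 2$ and $f(sW) \le \mu + 4\d\rho$
for every $s \in [1-\d,1+\d]$. This set is closed and convex. By \eqref{eq: radial}, it
contains $Y$ on the event $\GG \cap \{f(Y) \le \mu\}$. Proposition~\ref{prop: distance} yields
$$
\Pr{f(Y) > \mu + 4\d\rho + \e} \le e^{-p}.
$$

\medskip

{\em Step 3. The lower tail.}
Now let $\KK \coloneqq \{W : \norm{W}_2 \le 2, \; f(W) \le \mu - 8\d\rho - 3\e\}$, and suppose
that $\Pr{Y \in \KK} \ge e^{-p}$. By Proposition~\ref{prop: distance}, some outcome in
$\GG \cap \{f(Y) \ge \mu\}$ satisfies \eqref{eq: near}. For this outcome,
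$\norm{Y/s - W}_2 \le 2\e$ and $\abs{1/s - 1} \le 2\d \le 1$. So \eqref{eq: radial} gives
$f(W) \ge f(Y/s) - 2\e \ge \mu - 8\d\rho - 2\e$, contradicting $W \in \KK$. Therefore
$$
\Pr{f(Y) \le \mu - 8\d\rho - 3\e} \le e^{-p} + \Pr{\norm{Y}_2 > 2} \le Ce^{-p}.
$$
Since $\e + \d\rho \le C\sqrt{pV}$, we have proved \eqref{eq: goal} with $\mu$ in place of
the mean.

\medskip

{\em Step 4. From the median to the mean.}
As $\abs{\mu - \E f(Y)}^2 \le \Var f(Y)$, it remains to check that $\Var f(Y) \le CV$.
Let $w$ be the subgradient of $f$ at $Y$ of least norm. Then $\norm{w}_2 \le 1$, and
$\abs{\ip{w}{Y}} \le r(Y)$ by \eqref{eq: radial}. Resampling $x_{ki}$ decreases $f(Y)$ by at
most $2K\abs{\ip{w}{D_{ki}}}$. We apply the one-sided form of the Efron--Stein inequality
\cite[Theorem~3.1]{BLM}, using \eqref{eq: gradient} on $\EE$ and \eqref{eq: D} on $\EE^c$:
$$
\Var f(Y) \le 4K^2 \E \sum_{k,i} \ip{w}{D_{ki}}^2
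\le 16K^2 V + \frac{4K^2}{n} \sum_{k,l=1}^d
  \E \Big[ \one_{\{\norm{y_l}_2 < 1/2\}} \prod_{j \ne k} \norm{y_j}_2^2 \Big].
$$
By independence, each expectation in the last sum is at most $2e^{-c_0 n}$.
Since $d \le n$, the last term is at most $C/n \le CV$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: distance}]
{\em Step 1. The distance to a cone.}
The assumptions imply that $d \le n$. For $Z \in \R^N$, define
$$
F(Z) \coloneqq \min_{s \ge 0, \, W \in \KK} \Big( \norm{Z-sW}_2^2 + \frac{(1-s)^2}{d} \Big).
$$
Then \eqref{eq: near} holds whenever $F(Y) \le \e^2$. Observe that $F(Z)$ is the squared
distance from $(Z,d^{-1/2}) \in \R^{N+1}$ to the closed convex cone generated by
$\KK \times \{d^{-1/2}\}$. Hence $\sqrt{F}$ is $1$-Lipschitz, $F$ is convex and
differentiable, and
\begin{equation} \label{eq: smooth}
0 \le F(Z') - F(Z) - \ip{\nabla F(Z)}{Z'-Z} \le \norm{Z'-Z}_2^2.
\end{equation}
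Let $(g,h)$ be the difference between $(Z,d^{-1/2})$ and its projection onto the cone.
Then $\nabla F(Z) = 2g$ and $\norm{g}_2^2 + h^2 = F(Z)$. This difference is orthogonal to
the projection, which means that $\ip{g}{Z} + hd^{-1/2} = F(Z)$. Consequently, if
$F(Z) \le B^2/d$ for some $B > 0$, then
\begin{equation} \label{eq: F bounds}
\norm{\nabla F(Z)}_2 \le 2\sqrt{F(Z)}, \qquad
\abs{\ip{\nabla F(Z)}{Z}} \le 2(B+1)\sqrt{F(Z)/d}, \qquad
\norm{Z}_2 \le 2+3B.
\end{equation}
The last bound holds because the optimal $s$ is at most $1+B$.

Put $B \coloneqq 1+20K$ and define
$$
G \coloneqq n \min \big( F(Y), 1/d \big), \qquad
\Gamma_{ki} \coloneqq n \abs{\ip{\nabla F(Y)}{D_{ki}}} \one_{\EE \cap \{F(Y) \le B^2/d\}}.
$$
By \eqref{eq: gradient} and \eqref{eq: F bounds},
\begin{equation} \label{eq: Gamma}
\sum_{k,i} \Gamma_{ki}^2 \le CnF(Y) \one_{\{F(Y) \le B^2/d\}} \le CB^2 G.
\end{equation}

\medskip

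{\em Step 2. Resampling one coordinate.}
Fix $k$ and $i$, and let primes denote the objects obtained by replacing $x_{ki}$ with an
independent copy. We claim that on $\EE \cap \EE'$, for all $\abs{\l} \le 1$,
\begin{equation} \label{eq: two-sided}
(G-G')^2 \big( e^{\l G} + e^{\l G'} \big)
\le C \big( \Gamma_{ki}^2 e^{\l G} + (\Gamma_{ki}')^2 e^{\l G'} \big).
\end{equation}
By symmetry we may assume that $\Delta \coloneqq n(F(Y') - F(Y)) \ge 0$, so that
$0 \le G'-G \le \Delta$. We may also assume that $F(Y) < 1/d$, since otherwise $G = G'$.
Then $\norm{Y}_2 \le 5$ by \eqref{eq: F bounds}, and \eqref{eq: D} gives
$\norm{Y'-Y}_2 \le 20K/\sqrt{n}$. As $\sqrt{F}$ is $1$-Lipschitz and $d \le n$, we get
$F(Y') \le B^2/d$. The two inequalities in \eqref{eq: smooth}, used at $Y'$ and at $Y$
respectively, now give
$$
\Delta \le 2K\Gamma_{ki}' \quad \text{and} \quad \Delta \le 2K\Gamma_{ki} + 400K^2.
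$$
If $\Delta \ge 800K^2$, then $\Delta \le 4K\min(\Gamma_{ki},\Gamma_{ki}')$, and
\eqref{eq: two-sided} follows. If $\Delta < 800K^2$, then $e^{\l G} \le Ce^{\l G'}$, and
\eqref{eq: two-sided} follows from the first bound alone.

\medskip

{\em Step 3. The entropy bound.}
By Jensen's inequality, the entropy of $e^{\l G}$ in the variable $x_{ki}$ is at most the
conditional covariance of $\l G$ and $e^{\l G}$. Therefore
$$
\E \Ent_{ki}(e^{\l G}) \le \tfrac12 \E (\l G - \l G') \big( e^{\l G} - e^{\l G'} \big)
\le \tfrac12 \l^2 \E (G-G')^2 \big( e^{\l G} + e^{\l G'} \big).
$$
On $\EE \cap \EE'$ we use \eqref{eq: two-sided}. The complement has probability at most
$4de^{-c_0 n}$. There we use that $G, G' \in [0,n]$, so that both exponentials are at most
$e^{\abs{\l}n} \E e^{\l G}$. Tensorization and \eqref{eq: Gamma} give
$$
\Ent(e^{\l G}) \le C\l^2 \E Ge^{\l G} + 4\l^2 n^3 d^2 e^{(\abs{\l}-c_0)n} \E e^{\l G}
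\le C'\l^2 \E (G+1)e^{\l G}
$$
for $\abs{\l} \le \min(1,c_0/2)$. Multiplying by $e^\l$, we see that
Lemma~\ref{lem: self-bounding} applies to $G+1$ with some constant $\gamma \in (0,1]$.

\medskip

{\em Step 4. Conclusion.}
Since $G = 0$ whenever $Y \in \KK$, we have $\E e^{-\gamma(G+1)} \ge e^{-p-\gamma} \ge e^{-2p}$.
The second bound in Lemma~\ref{lem: self-bounding} gives $\gamma \E(G+1) \le 3p$,
and the first then gives $\E e^{\gamma G} \le e^{6p}$. Take $C_2 \coloneqq 7/\gamma$.
By Markov's inequality, $G < C_2 p$ with probability at least $1-e^{-p}$.
Since $C_2 p = \d^2 n/d < n/d$, on this event we have $F(Y) = G/n < \e^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm: Euclidean} and \ref{thm: HW}} \label{s: Euclidean}

The tangential gradient of $q = \ip{\theta}{Q\theta}$ on the sphere has squared norm
$4(\norm{Q\theta}_2^2 - q^2)$. The next lemma bounds the entropy in terms of this
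gradient, even if $\theta$ takes only finitely many values.

\begin{lemma}[A logarithmic Sobolev inequality for quadratic forms] \label{lem: LSI}
  Let $n \ge n_0$, and let $Q$ be a symmetric matrix with $\norm{Q}_\op \le cn$.
  Then $q \coloneqq \ip{\theta}{Q\theta}$ satisfies
  $$
  \Ent(e^q) \le \frac{C}{n} \E \big( \norm{Q\theta}_2^2 - q^2 \big) e^q.
  $$
\end{lemma}

\begin{proof}
Adding $aI$ to $Q$ multiplies both sides by $e^a$. So we may assume that $\tr Q = 0$ and
$\norm{Q}_\op \le \kappa n$, where the constant $\kappa \le c_1/2$ will be chosen at the end.
The other constants in this proof do not depend on $\kappa$.
Let $h \coloneqq \norm{Q}_\HS^2/n^2$, and let $\E_\nu$ and $\HH$ be as in
\eqref{eq: duality} for $G = q$.

\medskip

{\em Step 1. An upper bound on the entropy.}
By Jensen's inequality, $\HH = \E_\nu q - \log \E e^q \le \E_\nu(q - \E q)$.
Applying \eqref{eq: duality} and Lemma~\ref{lem: theta}(iv) to $Z = 2(q-\E q)$, we get
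$2\HH \le \HH + 4C_1 h$. Thus
\begin{equation} \label{eq: HH}
\HH \le 4C_1 h.
\end{equation}

\medskip

{\em Step 2. A lower bound on the full gradient.}
The matrix $-Q^2/(\kappa n)$ has operator norm at most $\kappa n$ and Hilbert--Schmidt norm
at most $\norm{Q}_\HS$. Its centered quadratic form is
$Z = (\E \norm{Q\theta}_2^2 - \norm{Q\theta}_2^2)/(\kappa n)$. By \eqref{eq: duality},
\eqref{eq: HH} and Lemma~\ref{lem: theta}(iv), we have $\E_\nu Z \le 5C_1 h$.
By Lemma~\ref{lem: theta}(ii), $\E \norm{Q\theta}_2^2 \ge nh/2$ for $n \ge n_0$. Hence
$$
\E_\nu \norm{Q\theta}_2^2 \ge \big( \tfrac12 - 5C_1 \kappa \big) nh.
$$

\medskip

{\em Step 3. An upper bound on the radial part.}
Lemma~\ref{lem: theta}(iii) gives $\norm{q}_{\psi_2}^2 \le C\kappa^2 n$ and
$\norm{q}_{L^4}^2 \le Ch$. So $\E e^{2sq^2} \le 2$ for $s \coloneqq c/(\kappa^2 n)$, and
the Cauchy--Schwarz inequality yields
$$
\log \E e^{sq^2} \le \E \big( e^{sq^2} - 1 \big) \le s \E q^2 e^{sq^2} \le Csh.
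$$
By \eqref{eq: duality} and \eqref{eq: HH}, it follows that
$\E_\nu q^2 \le \HH/s + Ch \le C(\kappa^2 + 1/n) nh$.

If $\kappa$ is small enough and $n_0$ is large enough, the three steps give
$$
\E_\nu \big( \norm{Q\theta}_2^2 - q^2 \big) \ge \frac{nh}{4} \ge \frac{n\HH}{16C_1}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: HW}]
Assume that $\norm{M}_\op = 1$, and let $F \coloneqq \ip{U}{MU}$. We will show that
\begin{equation} \label{eq: MGF}
\log \E e^{\l(F - \E F)} \le \frac{C\l^2}{n} \E \norm{MU}_2^2 \quad \text{for } \abs{\l} \le cn.
\end{equation}
Chernoff's bound then gives \eqref{eq: HW tensor}. For $n < n_0$, \eqref{eq: MGF} holds
because $\abs{F} \le 1$ and $\Var F \le \E \norm{MU}_2^2$. So let $n \ge n_0$.

\medskip

{\em Step 1. Tensorization.}
As a function of $\theta_k$, the variable $\l F$ is the quadratic form of
$Q = \l J_k^\tran M J_k$. Here $\norm{Q}_\op \le \abs{\l}$ and $Q\theta_k = \l J_k^\tran MU$.
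For $\abs{\l} \le cn$, Lemma~\ref{lem: LSI} and \eqref{eq: angular} with $w = MU$ give
\begin{equation} \label{eq: LSI tensor}
\Ent(e^{\l F})
\le \frac{C\l^2}{n} \E \sum_{k=1}^d \big( \norm{J_k^\tran MU}_2^2 - F^2 \big) e^{\l F}
\le \frac{C\l^2}{n} \E \norm{MU}_2^2 \, e^{\l F}.
\end{equation}

\medskip

{\em Step 2. Controlling the gradient.}
Let $G \coloneqq n\norm{MU}_2^2 = n\ip{U}{M^2U}$. Apply \eqref{eq: LSI tensor} with $M^2$ in
place of $M$ and $n\l$ in place of $\l$. Since $\norm{M^2U}_2 \le \norm{MU}_2$, we get
$\Ent(e^{\l G}) \le C\l^2 \E Ge^{\l G}$ for $\abs{\l} \le c$. By
Lemma~\ref{lem: self-bounding}, $\log \E e^{\gamma G} \le 2\gamma \E G$ for some constant
$\gamma > 0$.

\medskip

{\em Step 3. Removing the tilt.}
Let $\E_\nu$ and $\HH$ correspond to the tilt by $e^{\l F}$. By \eqref{eq: LSI tensor},
\eqref{eq: duality} and Step~2,
$$
\HH \le \frac{C\l^2}{n^2} \E_\nu G \le \frac{C\l^2}{n^2} \Big( \frac{\HH}{\gamma} + 2\E G \Big).
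$$
If $\abs{\l}/n$ is at most a small constant, this gives $\HH \le 4C\l^2 \E G/n^2$.
Integrating \eqref{eq: Herbst} proves \eqref{eq: MGF}.

\medskip

{\em Step 4. Taking square roots.}
Let $\norm{A}_\op = 1$, $M \coloneqq A^*A$ and $\s^2 \coloneqq \E \norm{AU}_H^2$.
Then $F = \norm{AU}_H^2$ and $\E \norm{MU}_2^2 \le \s^2$. The inequality
$\lvert \sqrt{F} - \s \rvert > t$ implies that $\abs{F - \s^2} > \max(t\s,t^2)$.
So \eqref{eq: Euclidean U} follows from \eqref{eq: HW tensor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Euclidean}]
Assume that $\norm{A}_\op = 1$, and put $a \coloneqq \norm{A}_\HS$,
$\s^2 \coloneqq \E \norm{AU}_H^2$ and $\d \coloneqq \min(t/a,1)$. Then
$$
p \coloneqq \min \Big( \frac{t^2}{V}, \frac{n}{d} \Big)
\le \min \Big( \frac{\d^2 n}{d}, \frac{nt^2}{N} \Big).
$$
We may assume that $p \ge C_3$ for a large constant $C_3$, as otherwise the claim is trivial.
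Then $d/n \le \d/C_3$. Since $\E UU^\tran = \bigotimes_k \E \theta_k \theta_k^\tran$,
Lemma~\ref{lem: theta}(ii) gives $\lvert \log(\sqrt{N}\s/a) \rvert \le Cd/n \le \d/10$.
By Lemma~\ref{lem: length} and \eqref{eq: Euclidean U}, with probability at least
$1-Ce^{-cp}$ we have
$$
\abs{\log \norm{Y}_2} \le \d/10 \quad \text{and} \quad \sqrt{N} \abs{\norm{AU}_H - \s} \le t/10.
$$
On this event, $\norm{AX}_H = \norm{Y}_2 \sqrt{N} \norm{AU}_H$ differs from $a$ by at most
$(e^{\d/5}-1)a + e^{1/10}t/10 < t$.
\end{proof}

\section{Applications} \label{s: applications}

\subsection{Distance to a subspace}

Applying Theorem~\ref{thm: Euclidean} to the orthogonal projection onto $L^\perp$ gives
the following bound. The denominator in the corresponding result of \cite{V} is $dn^{d-1}$.

\begin{corollary}[Distance to a subspace]
  If $L \subset \R^N$ is a subspace of codimension $k$ and $0 \le t \le 2\sqrt{k}$, then
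  $$
  \Pr{\big\lvert \dist(X,L) - \sqrt{k} \big\rvert > t}
  \le 2\exp \Big( -\frac{ct^2}{n^{d-1} + dk/n} \Big).
  $$
\end{corollary}

\subsection{Matrices with isotropic unit columns}

Theorem~\ref{thm: smin} rests on the following result, which does not involve tensors.

\begin{proposition}[The lower edge from one-dimensional marginals] \label{prop: barrier}
  Let $m \le N$, and let $u_1,\ldots,u_m$ be independent random unit vectors in $\R^N$ with
  $\E u_j u_j^\tran = I/N$. Assume that $\Pr{\ip{u_j}{w}^2 > N^{-7/8}} \le \alpha$ for every
  $j$ and every unit vector $w$. Then, with probability at least
  $1 - 2N^2\alpha - 2N\exp(-N^{1/8}/2)$,
  $$
  \s_{\min}(u_1,\ldots,u_m)^2 \ge \big( 1-\sqrt{m/N} \big)^2 - 8N^{-1/20}.
  $$
\end{proposition}

\begin{proof}
Put $\tau \coloneqq N^{-1/20}$ and $s \coloneqq \max(\sqrt{m/N},\tau)$. Then
$(1-s)^2 \ge (1-\sqrt{m/N})^2 - 2\tau$. So we may assume that $(1-s)^2 \ge 6\tau$,
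and it suffices to prove that $\s_{\min}^2 \ge (1-s)^2 - 5\tau$. Define
$$
b \coloneqq \frac{s}{1-s}, \qquad z_0 \coloneqq \frac{1}{1+b+\tau}, \qquad
\d \coloneqq \frac{1+3\tau}{Nb}, \qquad \eta \coloneqq \frac{\tau}{\sqrt{N}}.
$$
Since $\tau \le 1/6$ and $b \ge \tau$, we have
\begin{equation} \label{eq: parameters}
z_0 \ge 1-s-\tau \ge \tau, \qquad m\d \le s(1-s) + \tau, \qquad \d \le \tau^2, \qquad
\d(1-\tau) \ge \frac{1+\tau}{Nb}.
\end{equation}

\medskip

{\em Step 1. A moving barrier.}
Let $S_j \coloneqq \sum_{i \le j} u_i u_i^\tran$. We try to construct numbers
$z_j \ge \tau$ such that $S_j$ has exactly $j$ nonzero eigenvalues, all larger than $z_j$.
We write $R_j \coloneqq (S_j - z_j)^{-1}$. For $j=0$ the requirement holds, and
$R_0 = -(1+b+\tau)I$.

Suppose that stage $j-1$ is complete. Call stage $j$ {\em crowded} if $S_{j-1}$ has a
nonzero eigenvalue smaller than $z_{j-1}+\eta$. Set $z_j' \coloneqq z_{j-1} - \eta$ if the
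stage is crowded and $z_j' \coloneqq z_{j-1}$ otherwise, and let $z_j \coloneqq z_j' - \d$.
If $z_j < \tau$, we halt. Otherwise we put $B_j \coloneqq (S_{j-1} - z_j)^{-1}$, and we halt
unless
\begin{equation} \label{eq: success}
1 + \ip{u_j}{B_j u_j} \le -b.
\end{equation}
If \eqref{eq: success} holds, then
$\det(S_j - z_j) = \det(S_{j-1} - z_j)(1 + \ip{u_j}{B_j u_j})$ has the opposite sign to
$\det(S_{j-1} - z_j)$. The number of eigenvalues above $z_j$ is $j-1$ for $S_{j-1}$, and is
$j-1$ or $j$ for $S_j$. The change of sign forces it to be $j$, and stage $j$ is complete.

We set $B_j \coloneqq 0$ if the construction halts before defining $B_j$. In all cases,
$B_j$ is a function of $u_1,\ldots,u_{j-1}$.

\medskip

{\em Step 2. The evolution of the resolvent.}
Suppose that $B_j \ne 0$. The matrix $E_j \coloneqq R_{j-1} - (S_{j-1} - z_j')^{-1}$ is
positive semidefinite. At a crowded stage, it has an eigenvalue $1/g - 1/(g+\eta)$ with
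$0 < g < \eta$, and so $\tr E_j \ge 1/(2\eta)$. Next, comparing eigenvalues on the range and
on the kernel of $S_{j-1}$ and using \eqref{eq: parameters}, we obtain
$$
(S_{j-1} - z_j')^{-1} - B_j \succeq \d \Big( 1 - \frac{\d}{z_j'} \Big) B_j^2
\succeq \frac{1+\tau}{Nb} B_j^2.
$$
Finally, under \eqref{eq: success} the Sherman--Morrison formula gives
$R_j \preceq B_j + b^{-1} B_j u_j u_j^\tran B_j$. Adding these relations, we find that for
every completed stage $j \ge 0$ and every unit vector $v$,
\begin{equation} \label{eq: resolvent}
\ip{v}{R_j v} \le -(1+b+\tau) - \sum_{i \le j} \ip{v}{E_i v} + M_j(v),
\end{equation}
where, for all $0 \le j \le m$, we define
$$
M_j(v) \coloneqq \frac{1}{b} \sum_{i \le j}
  \Big( \ip{B_i v}{u_i}^2 - \frac{1+\tau}{N} \norm{B_i v}_2^2 \Big).
$$
We deduce the implication
\begin{equation} \label{eq: bootstrap}
B_j \ne 0 \text{ and } M_{j-1}(v) \le \tau \quad \Longrightarrow \quad
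\ip{v}{B_j v} \le -1-b \text{ and } \norm{B_j v}_2^2 \le \frac{2\sqrt{N}}{\tau^2}.
\end{equation}
The first conclusion follows from $B_j \preceq R_{j-1}$ and \eqref{eq: resolvent}.
For the second, write $B_j = B_j^+ - P/z_j$, where $P$ is the orthogonal projection onto
$\ker S_{j-1}$. The choice of $z_j'$ ensures that $0 \preceq B_j^+ \preceq I/\eta$.
The first conclusion gives $\ip{v}{B_j^+ v} \le 1/z_j \le 1/\tau$. Hence
$\norm{B_j v}_2^2 \le 1/(\eta\tau) + 1/\tau^2 \le 2\sqrt{N}/\tau^2$.

\medskip

{\em Step 3. A supermartingale for each test vector.}
Fix a unit vector $v$. We claim that
\begin{equation} \label{eq: test}
\Pr{\max_{j \le m} M_j(v) > \tau} \le N\alpha + \exp(-N^{1/8}/2).
\end{equation}
Let $w_j \coloneqq B_j v$ if $\norm{B_j v}_2^2 \le 2\sqrt{N}/\tau^2$, and $w_j \coloneqq 0$
otherwise. Put
$$
\xi_j \coloneqq \frac{1}{b} \min \big( \ip{w_j}{u_j}^2, \, N^{-7/8} \norm{w_j}_2^2 \big),
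\qquad \mu_j \coloneqq \frac{\norm{w_j}_2^2}{Nb}, \qquad
\widetilde{M}_j \coloneqq \sum_{i \le j} \big( \xi_i - (1+\tau)\mu_i \big).
$$
Then $0 \le \xi_j \le \beta \coloneqq 2N^{-3/8}\tau^{-3}$, and by isotropy
$\E[\xi_j \mid u_1,\ldots,u_{j-1}] \le \mu_j$. For $\l \coloneqq \tau/\beta$ we have
$e^{\l\xi_j} \le 1 + (1+\tau)\l\xi_j$. So $\exp(\l\widetilde{M}_j)$ is a nonnegative
supermartingale, and its maximal inequality gives
$$
\Pr{\max_{j \le m} \widetilde{M}_j > \tau} \le \exp(-\tau^2/\beta) = \exp(-N^{1/8}/2).
$$
Outside an event of probability at most $m\alpha$, we have $\xi_j = \ip{w_j}{u_j}^2/b$ for
all $j$. In that case, if $j$ is the first index with $M_j(v) > \tau$, then
\eqref{eq: bootstrap} shows that $w_i = B_i v$ for all $i \le j$. Thus
$\widetilde{M}_j = M_j(v) > \tau$, and \eqref{eq: test} follows.

\medskip

{\em Step 4. Future columns as test vectors.}
For $j < l$, the function $M_j(\cdot)$ is determined by $u_1,\ldots,u_{l-1}$. We may
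therefore condition on $u_l$ and apply \eqref{eq: test} to $v = u_l$ for these $j$.
A union bound over at most $2N$ test vectors shows that, with the probability stated in
the proposition,
$$
M_j(u_l) \le \tau \quad (j < l \le m) \qquad \text{and} \qquad
M_j(e_i) \le \tau \quad (j \le m, \; i \le N).
$$
We check that on this event the construction never halts. Suppose that stage $j-1$ is
complete, and that $k$ of the first $j-1$ stages were crowded. Summing
\eqref{eq: resolvent} over $v = e_1,\ldots,e_N$, we get
$$
-\frac{N}{\tau} \le \tr R_{j-1} \le -\frac{k}{2\eta}.
$$
So the total extra shift at crowded stages, up to and including stage $j$, is at most
$(k+1)\eta \le 2N\eta^2/\tau + \eta \le 3\tau$. By \eqref{eq: parameters},
$$
z_j \ge z_0 - m\d - 3\tau \ge (1-s)^2 - 5\tau \ge \tau.
$$
Now \eqref{eq: bootstrap} with $v = u_j$ gives \eqref{eq: success}, so stage $j$ is complete.
By induction, $S_m$ has $m$ eigenvalues larger than $z_m \ge (1-s)^2 - 5\tau$.
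These are the squared singular values of the matrix with columns $u_1,\ldots,u_m$.
\end{proof}

\subsection{The smallest singular value of random tensors}

The direction $\theta$ need not be exactly isotropic. We correct this by passing to
radial isotropic position, a device known from the work of Tyler \cite{Tyler} and
Forster \cite{Forster}. We need the correcting map to be close to the identity.

\begin{lemma}[Radial isotropic position] \label{lem: isotropic}
  For $n \ge n_0$ there is a positive definite matrix $T$ with $\norm{T-I}_\op \le C/n$
  such that $\tilde\theta \coloneqq T\theta/\norm{T\theta}_2$ satisfies
  $\E \tilde\theta \tilde\theta^\tran = I/n$.
\end{lemma}

\begin{proof}
Let $\mathcal{Q}$ be the compact convex set of symmetric matrices $Q$ with $\tr Q = n$ and
$\norm{Q-I}_\op \le n^{-1/2}$. For $Q \in \mathcal{Q}$, put
$\Phi(Q) \coloneqq n \E [\theta\theta^\tran/\ip{\theta}{Q\theta}]$. By
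Lemma~\ref{lem: theta}(i) and (iii), every unit vector $v$ satisfies
$$
\abs{\ip{v}{\Phi(Q)v} - n \E \ip{\theta}{v}^2}
\le 2n \E \ip{\theta}{v}^2 \abs{\ip{\theta}{(Q-I)\theta}}
\le \frac{C\norm{Q-I}_\op}{\sqrt{n}} \le \frac{C}{n}.
$$
Together with Lemma~\ref{lem: theta}(ii), this gives $\norm{\Phi(Q)-I}_\op \le C/n$.
So the continuous map $Q \mapsto n\Phi(Q)^{-1}/\tr(\Phi(Q)^{-1})$ takes values within $C/n$
of $I$, and for $n \ge n_0$ it maps $\mathcal{Q}$ into itself. By Brouwer's theorem it has a
fixed point $Q$. For $T \coloneqq Q^{1/2}$, the matrix
$n \E \tilde\theta \tilde\theta^\tran = T\Phi(Q)T$ is a multiple of $I$ and has trace $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: smin}]
{\em Step 1. Reduction to isotropic unit vectors.}
Let $T_k$ be the matrix given by Lemma~\ref{lem: isotropic} for $\theta_k$; for random
signs and standard normal coordinates, take $T_k = I$. Then
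$T \coloneqq T_1 \otimes \cdots \otimes T_d$ satisfies
$\norm{T}_\op \norm{T^{-1}}_\op \le e^{Cd/n}$. The unit vector
$u \coloneqq TU/\norm{TU}_2 = \tilde\theta_1 \otimes \cdots \otimes \tilde\theta_d$ satisfies
$\E uu^\tran = I/N$. Let $u_i$ be the copy of $u$ built from the factors of $X_i$.
Since $X_i = \norm{TX_i}_2 \, T^{-1}u_i$, we have
\begin{equation} \label{eq: reduction}
\s_{\min}(X_1,\ldots,X_m)
\ge \frac{\s_{\min}(u_1,\ldots,u_m)}{\norm{T}_\op \norm{T^{-1}}_\op} \, \min_{i \le m} \norm{X_i}_2.
\end{equation}

\medskip

{\em Step 2. The marginals of $u$.}
By Lemma~\ref{lem: theta}(i), $\norm{\ip{\tilde\theta_k}{v}}_{L^p}^2 \le (C_4 p/n) \norm{v}_2^2$
for all $v \in \R^n$ and $p \ge 2$. Write $u = \tilde\theta_1 \otimes u'$ and
$w = \sum_i e_i \otimes w_i$. Conditioning on $u'$ and then using the triangle inequality in
$L^{p/2}$, we get
$$
\norm{\ip{u}{w}}_{L^p}^2 \le \frac{C_4 p}{n} \Big\| \sum_i \ip{u'}{w_i}^2 \Big\|_{L^{p/2}}
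\le \frac{C_4 p}{n} \sum_i \norm{\ip{u'}{w_i}}_{L^p}^2.
$$
By induction, $\norm{\ip{u}{w}}_{L^p}^2 \le (C_4 p)^d/N$ for every unit vector $w$.
Take $p \coloneqq n^{1/8}/(e^2 C_4)$, which is at least $2$ for $n \ge n_0$. Then
$$
\Pr{\ip{u}{w}^2 > N^{-7/8}} \le \big( C_4 p \, n^{-1/8} \big)^{pd/2} = e^{-pd}.
$$
Proposition~\ref{prop: barrier} gives
$\s_{\min}(u_1,\ldots,u_m) \ge 1 - \sqrt{m/N} - 3N^{-1/40}$ outside an event of probability
at most $2n^{2d}e^{-pd} + 2n^d\exp(-n^{d/8}/2)$. For $n \ge n_0$ we have
$n^{d/8} \ge dn^{1/8}$, and this probability is at most $\exp(-cdn^{1/8})$.
It remains to apply \eqref{eq: reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: degrees}]
The assumptions give $1 - \sqrt{m/N} - 3N^{-1/40} \ge \e/4$ and $\exp(-cdn^{1/8}) \le 1/N$.
By Theorem~\ref{thm: smin} and a union bound, we only need a suitable lower bound on
$\norm{Y}_2$ that fails with probability at most $C/N^2$.

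In case (i), apply Lemma~\ref{lem: length} with $s = Cd\sqrt{\log(n)/n}$. Both terms in
its probability bound are at most $C/N^2$, the second because $d \le cn/\log n$.
In case (ii), $\norm{Y}_2 = 1$. In case (iii), a volume estimate gives
$\Pr{\norm{y}_2 \le r} \le (Cr)^n$ for all $r>0$, and so $\E \norm{y}_2^{-n/2} \le 2C^{n/2}$.
By independence and Markov's inequality,
$\Pr{\norm{Y}_2 \le r^d} \le 2^d (Cr)^{nd/2} \le e^{-nd} \le N^{-2}$ for a small constant $r$.
In cases (i) and (iii), the factor $e^{-Cd/n}$ is absorbed by adjusting the constants.
\end{proof}

\begin{remark}[Symmetric Boolean tensors]
  Let $x$ be uniform on $\{-1,1\}^n$, let now $N = \binom{n}{d} \ge (n/d)^d$, and let $u$
  have the coordinates $N^{-1/2} \prod_{i \in S} \ip{x}{e_i}$, $\abs{S} = d$. This is an
  isotropic unit vector, and Bonami's hypercontractive inequality \cite[Chapter~5]{BLM} gives
  $\norm{\ip{u}{w}}_{L^{96}}^2 \le 95^d/N$ for unit $w$. If $d \le cn$, then
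  $95^d \le N^{1/16}$, and Proposition~\ref{prop: barrier} applies with $\alpha = N^{-3}$.
  As $\sqrt{N}u$ is a coordinate projection of $x^{\otimes d}$, any $m \le (1-\e)N$
  independent copies of $x^{\otimes d}$ satisfy $\s_{\min} \ge \e\sqrt{N}/4$ with
  probability at least $1-C/N$, provided that $\e \ge 12N^{-1/40}$.
\end{remark}

\end{document}
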